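\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\E{\mathcal E}
\newcommand\D{\mathcal D}
\newcommand\tr{\mathop{\mathrm{Tr}}}

\begin{document}

\title{Non-Abelian Preemption of the Helical Vector Meson Condensate in Holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Chern-Simons instability of dense two-flavor holographic QCD is preempted by a non-Abelian phase. We work in the hard-wall model and keep all Kaluza-Klein modes and nonlinear gauge couplings. For any chiral condensate, a crystal of charged and neutral vector mesons has lower energy than uniform matter strictly before the linear instability sets in. Near that instability it also has lower energy than every configuration of neutral mesons. The helix, which is the known end point in Abelian models, is a saddle point just above threshold. If chiral symmetry is unbroken, it is a saddle point at every density, because its stiffness against an isospin twist is negative. All derivations are analytic.
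\end{abstract}

\maketitle

\section{Introduction}

Five-dimensional models of QCD encode the flavor anomalies in a Chern-Simons term, which has a marked effect on dense matter. Domokos and Harvey \cite{DH} found that in the hard-wall model \cite{EKSS} it mixes the $\rho$ with the $a_1$. Above a critical baryon density, a spatially modulated combination of the two condenses. They treated the lightest mesons at quadratic order, proposed a condensate of neutral mesons, and left its stabilization open.

The same instability occurs in charged black branes \cite{NOP}. Ooguri and Park \cite{OP} constructed its end point numerically within a helical ansatz and found a classically continuous transition. Related helices were obtained in \cite{BPZ,DG}. All of these solutions are Abelian. In models fitted to QCD data the instability is strongest in the flavor non-singlet channel \cite{CDJ,DJJP}. The authors of \cite{CDJ} therefore expected a non-Abelian ground state and listed its construction as an open problem. Non-Abelian ans\"atze have long been used for holographic nuclear matter \cite{nuclear}, recently with a chiral twist \cite{KPS}, but we know of no comparison with the helical branch.

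Here we make that comparison for two flavors. Let $n_c$ be the density of the linear instability. We prove three statements.
\begin{enumerate}
\item[(a)] Uniform matter stops being the ground state at a density $n_1$ strictly below $n_c$. On an interval of densities around $n_c$, a non-Abelian crystal has lower energy than every neutral configuration, whatever its spatial structure.
\item[(b)] Just above $n_c$, the helix of lowest energy is a saddle point.
\item[(c)] If chiral symmetry is unbroken, that helix is a saddle point at every density above $n_c$.
\end{enumerate}
Statements (a) and (b) hold for any quark mass and chiral condensate. They are classical, and so are distinct from the fluctuation-induced first-order transition proposed in \cite{OP}.

We borrow several ideas. That a cubic invariant favors crystals over one-dimensional modulations is familiar from Landau theory \cite{Landau}. We fix the sign of this invariant with an elementary case of the Stroock-Varopoulos inequality \cite{SV}. The proof of (c) uses Bogomolny's completion of squares \cite{Bog}, and is related to the behavior of charged fluctuations in constant Abelian fields \cite{NO}.

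\section{The Model}

The geometry is $ds^2=z^{-2}(dx^\mu dx_\mu-dz^2)$ with $0<z\le z_m$, and we set $z_m=1$. The action is that of \cite{DH},
\begin{equation}
S=\int d^4x\,dz\,\sqrt g\,\tr\Big[|DX|^2+3|X|^2-\frac{F_L^2+F_R^2}{4g_5^2}\Big]
+\frac{N_c}{24\pi^2}\int\big[\omega_5(A_L)-\omega_5(A_R)\big],
\end{equation}
with $d\omega_5=\tr F^3$ and $g_5^2=12\pi^2/N_c$. We take $A_L=L^at^a+\mathcal V$ and $A_R=R^at^a+\mathcal V$, where $\tr t^at^b=\delta^{ab}/2$ and $\mathcal V$ couples to quark number. The axial singlet is restored at the end. As in \cite{DH}, the magnitude of $X$ is held fixed:
\begin{equation}
X=\tfrac12v(z)U,\qquad U\in SU(2),\qquad v=m_qz+\sigma z^3 .
\end{equation}
We use only that $M(z)=g_5^2v^2/2z^2$ is smooth and nonnegative on $[0,1]$.

We choose the gauge $L_z=R_z=0$. The spatial fields vanish at $z=0$ and are free at the wall. They may be periodic under any lattice, and $\langle\cdot\rangle$ is the average over a cell. A prime denotes $\partial_z$. The magnetic fields are $B_L^1=\nabla\times L^1+L^2\times L^3$ and its cyclic permutations, and likewise for $R$.

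The electric flux of $\mathcal V$ is $4\mathcal F_{M0}/g_5^2z$, with $M=1,2,3,z$. Its radial component at $z=0$ is the quark density $N_cn_b$. Let $\Pi_M$ be this flux multiplied by $9\pi^2/N_c$. The Chern-Simons term contains $(N_c/8\pi^2)\,\mathcal V\wedge\tr(F_L^2-F_R^2)$, so with a suitable orientation Gauss's law is
\begin{equation}\label{gauss}
\partial_M\Pi_M=-2\kappa\,(L^{a\prime}\cdot B_L^a-R^{a\prime}\cdot B_R^a),\qquad
\langle\Pi_z\rangle_{z=0}=w\equiv9\pi^2n_b,\qquad\kappa=\tfrac9{16}.
\end{equation}
Flux may end on the wall, as it does in the background of \cite{DH}. Up to a constant, the energy density multiplied by $4g_5^2$ is
\begin{align}
\E&=\E_B+\frac1{2\kappa}\int_0^1dz\,z\,\langle|\Pi|^2\rangle,\\
\E_B&=\int_0^1\frac{dz}z\big\langle|L'|^2+|B_L|^2+|R'|^2+|B_R|^2+2M\tr|DU|^2\big\rangle .
\end{align}
For $U=1$ the last term is $M|L-R|^2$.

We have left out the $SU(2)$ electric fields, the pion momenta and the magnetic field of $\mathcal V$. They contribute nonnegative energy and do not enter Eq.~\eqref{gauss}. Setting them all to zero solves the $SU(2)$ Gauss laws. The ground-state energy is therefore the infimum of $\E$ subject to Eq.~\eqref{gauss}.

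Define the Chern-Simons density
\begin{equation}
N(z)=N[L]-N[R],\qquad N[L]=\big\langle L^a\cdot\nabla\times L^a+2L^1\cdot(L^2\times L^3)\big\rangle .
\end{equation}
Since $N[L]'=2\langle L^{a\prime}\cdot B_L^a\rangle$, Gauss's law gives $\langle\Pi_z\rangle=w-\kappa N$. Hence
\begin{equation}\label{split}
\E-\frac{w^2}{4\kappa}=\E_B-w\int zN\,dz+\frac\kappa2\int zN^2\,dz+\E_{\rm fl},
\end{equation}
where $\E_{\rm fl}=(2\kappa)^{-1}\int z\,\langle|\Pi-\langle\Pi_z\rangle\hat z|^2\rangle\,dz\ge0$. For trial states we solve Eq.~\eqref{gauss} with purely radial flux. Then $\E_{\rm fl}$ is quadratic in the $x$-dependent part of the source in Eq.~\eqref{gauss}.

\section{Classical Background}

Uniform matter has $L=R=0$, $U=1$ and $\Pi_z=w$. Its energy is $\E_0=w^2/4\kappa$. At fixed $L$, $R$, $U$ and $\Pi-w\hat z$, only the second term on the right of Eq.~\eqref{split} depends on $w$, and the other terms are nonnegative. A configuration with $\E<\E_0$ thus gains still more energy as $w$ grows. So there is a value $w_1$ such that uniform matter is the ground state for $w<w_1$ and is not for $w>w_1$.

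The Bogomolny inequality gives $\E_B\ge\int|N'|\,dz/z$. Integration by parts gives $\int zN\,dz=\frac12\int(1-z^2)N'\,dz$. It follows that $\E\ge\E_0$ whenever $wz(1-z^2)\le2$ on $[0,1]$, that is,
\begin{equation}\label{lower}
w_1\ge3\sqrt3 .
\end{equation}

\section{Quadratic Action}

For pairs of radial profiles $f=(f_L,f_R)$ vanishing at $z=0$, define
\begin{align}
[f]&=\int\frac{dz}z\,(f_L+f_R),\\
\D(f,g)&=\int\frac{dz}z\big\{f_L'g_L'+f_R'g_R'+M(f_L-f_R)(g_L-g_R)\big\},\\
H_k(f;\Omega)&=\D(f,f)+\big[(k^2-k\hat\Omega)f^2\big],\qquad\hat\Omega=(\Omega,-\Omega).
\end{align}
Products and powers of pairs are taken componentwise. The Cauchy-Schwarz inequality gives $f_L^2+f_R^2\le\frac12z^2\D(f,f)$, as well as equicontinuity. Sets on which $\D$ is bounded are therefore precompact, both uniformly and in the norm $[f^2]^{1/2}$. Also $H_k(f;wz^2)\ge(4+k^2-|k|w)[f^2]$, so this form is positive unless $4/w\le|k|\le w$.

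Call a configuration \emph{neutral} if $L$, $R$ and $\ln U$ all point along $t^3$. The condensate proposed in \cite{DH} is of this kind. Expand a neutral configuration in real orthonormal eigenfields of the curl, with eigenvalues $k_j\neq0$ and profiles $f_j$. The curl-free parts and the pion add nonnegative terms to $\E_B$ and do not contribute to $N$. Thus
\begin{equation}\label{modes}
\E_B-w\int zN\,dz\ \ge\ \sum_jH_{k_j}(f_j;wz^2).
\end{equation}
Let $w_c$ be the largest $w$ for which $H_k(\cdot\,;wz^2)\ge0$ for all $k$. To quadratic order the three isospin components are identical and decoupled, so $w_c$ is the threshold of linear instability of the whole tower. Applying Eq.~\eqref{modes} at $\min(w,w_c)$, we find that \emph{every} neutral configuration obeys
\begin{equation}\label{neutral}
\E-\E_0\ \ge\
\begin{cases}
0,&w\le w_c,\\
-(w-w_c)\int zN\,dz+\frac\kappa2\int zN^2dz\ \ge\ -(w-w_c)^2/4\kappa,&w\ge w_c .
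\end{cases}
\end{equation}

By compactness, at $w=w_c$ there is a nonzero $h$ with $H_k(h;w_cz^2)=0$ for some $k$. We may take $k>0$, by exchanging $L$ and $R$, and $h\ge0$, since taking absolute values does not increase $\D$. We call any such $h$ a \emph{critical mode}. With $\Omega=w_cz^2$, it satisfies
\begin{equation}\label{eom}
\D(h,f)=\big[(k\hat\Omega-k^2)hf\big]\qquad\text{for all }f .
\end{equation}
The point $z=0$ is a regular singular point of this system, with exponents $0$ and $2$. Hence $h=O(z^2)$, and a solution that is $o(z^2)$ vanishes identically.

A \emph{helix} is a configuration $L^3=h_Le$, $R^3=h_Re$, $U=1$, where $e$ is a circularly polarized plane wave with $|e|=1$ and $\nabla\times e=ke$. It has $N=k(h_L^2-h_R^2)$ and $\E_{\rm fl}=0$, so
\begin{equation}\label{helix}
\E-\E_0=H_k(h;wz^2)+\frac\kappa2\int zN^2\,dz .
\end{equation}
For $w>w_c$ this takes negative values. On the set where it does, $k$ lies in a compact range and $\D(h,h)<\E_0$. A minimizer therefore exists, with $k>0$ and $h\ge0$, and we call it the \emph{optimal helix}. Varying $h$ gives Eq.~\eqref{eom} with the screened field $\Omega=z^2(w-\kappa N)$. Varying $k$ gives $[(2k-\hat\Omega)h^2]=0$, which by Eq.~\eqref{eom} is equivalent to
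\begin{equation}\label{equi}
\D(h,h)=k^2[h^2].
\end{equation}
The optimal helix is stationary under all perturbations, since the first variation involves only the mode $e\,t^3$.

\section{Cubic Action}

Isospin allows three helices to interact. Let $\hat n_1,\hat n_2,\hat n_3$ be unit vectors in the $x_1x_2$ plane, at $120^\circ$ to each other and ordered counterclockwise. Set
\begin{equation}
e_a=\hat x_3\cos\theta_a+(\hat x_3\times\hat n_a)\sin\theta_a,\qquad\theta_a=k\,\hat n_a\cdot x .
\end{equation}
Then $\nabla\times e_a=ke_a$ and $\theta_1+\theta_2+\theta_3=0$. The triple product is $\frac{\sqrt3}2(\cos\theta_1\sin\theta_2\sin\theta_3+\text{cyclic})$, and each term in parentheses averages to $-\frac14$. For $a\ne b$ we have $e_a\cdot e_b=\cos\theta_a\cos\theta_b-\frac12\sin\theta_a\sin\theta_b$. Therefore
\begin{equation}
\langle e_1\cdot(e_2\times e_3)\rangle=-\frac{3\sqrt3}8,\qquad\langle|e_a\times e_b|^2\rangle=\frac{11}{16}.
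\end{equation}
Consider the hexagonal crystal
\begin{equation}\label{crystal}
L^a=\epsilon_ah_Le_a,\qquad R^a=\epsilon_ah_Re_a,\qquad U=1,
\end{equation}
with no sum on $a$. For any $h$ and $\Omega$, direct substitution gives the exact formula
\begin{equation}\label{landau}
\E_B-\int\frac{dz}z\,\Omega N=H_k(h;\Omega)\sum_a\epsilon_a^2-\frac{3\sqrt3}4\,C\,\epsilon_1\epsilon_2\epsilon_3+\frac{11}{16}[h^4]\sum_{a<b}\epsilon_a^2\epsilon_b^2,
\end{equation}
where
\begin{equation}
C=\big[(3k-\hat\Omega)h^3\big].
\end{equation}

The Yang-Mills and Chern-Simons vertices compete in $C$, so it could conceivably vanish. We now show that $C>0$ for every critical mode. The reason is that uniform matter at $w_c$ is stable at the wavenumber $3k/2$.

First,
\begin{equation}\label{sv}
\D(h^{3/2},h^{3/2})\le\tfrac98\,\D(h,h^2).
\end{equation}
The derivative terms on the two sides are equal. For the mass term, the Cauchy-Schwarz inequality gives
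\[
\big(h_L^{3/2}-h_R^{3/2}\big)^2=\Big(\int_{h_R}^{h_L}\tfrac32\sqrt r\,dr\Big)^2\le\tfrac98(h_L-h_R)(h_L^2-h_R^2).
\]
Next we use Eq.~\eqref{eom} with $f=h^2$ to obtain
\begin{equation}\label{key}
H_{3k/2}(h^{3/2};\Omega)\le\Big[\Big(\tfrac98(k\hat\Omega-k^2)+\tfrac94k^2-\tfrac32k\hat\Omega\Big)h^3\Big]=\tfrac38\,kC .
\end{equation}
At $\Omega=w_cz^2$ the form $H_{3k/2}$ is nonnegative. If it vanished on $h^{3/2}$, then $h^{3/2}$ would solve Eq.~\eqref{eom} with wavenumber $3k/2$. This is impossible, because $h^{3/2}$ is nonzero and $O(z^3)$. Hence $C>0$.

\section{Applications to dense matter}

\subsection{Preemption of the linear instability}

Take $w=w_c$, let $h$ be a critical mode, and set all $\epsilon_a=\epsilon$ in Eq.~\eqref{crystal}. The source in Eq.~\eqref{gauss} is $O(\epsilon^2)$, so the last two terms of Eq.~\eqref{split} are $O(\epsilon^4)$. Thus
\begin{equation}
\E-\E_0=-\frac{3\sqrt3}4\,C\epsilon^3+O(\epsilon^4).
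\end{equation}
Fix a small $\epsilon>0$ for which this equals $-\delta<0$. For this fixed crystal, $\E-\E_0$ is a decreasing linear function of $w$. It is therefore still negative slightly below $w_c$, and it is at most $-\delta$ above $w_c$. Together with Eq.~\eqref{lower}, this gives
\begin{equation}
3\sqrt3\le w_1<w_c .
\end{equation}
By Eq.~\eqref{neutral}, the crystal lies below every neutral configuration from slightly below $w_c$ up to $w_c+2\sqrt{\kappa\delta}$. This proves (a). Between $w_1$ and $w_c$, uniform matter is linearly stable but is not the ground state.

To convert to physical units, we bound $w_c$ with the trial profiles $f_{L,R}=(\cos\beta\pm\sin\beta)\chi$, where $\chi=\sin(\pi z^2/2)$. Optimizing over $k$ and $\beta$ gives
\begin{equation}
w_c\le4\sqrt{c_1}\Big(\frac\pi2+\sqrt{\frac{\pi^2}4+c_2}\Big),\qquad c_1=\int\frac{dz}z\chi^2,\qquad c_2=\int\frac{dz}z\,2M\chi^2 .
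\end{equation}
The parameters of \cite{DH} are $z_m^{-1}=346$ MeV, $m_q=2.3$ MeV and $\sigma=(308\text{ MeV})^3$, with $N_c=3$. For these, $c_1=\frac14\mathrm{Cin}(\pi)<0.413$ and $c_2<3.55$, so $w_c<10.4$. With $n_0=0.16\text{ fm}^{-3}$ we have $n_b=0.379\,w\,n_0$, and hence
\begin{equation}
1.9\,n_0<n_1<n_c<4.0\,n_0 .
\end{equation}

If only the $\rho$ and $a_1$ are kept, $H_k$ reproduces the static dispersion relation of \cite{DH} with mixing parameter $\mu=\frac92\pi^2n_bz_m^2I$, where $I$ is their overlap integral. This is a quarter of the value quoted there. The difference lies in the relation between the bulk electric field and $n_b$, and affects only the conversion to physical units.

\subsection{Instability of the helix near threshold}

Perturb the optimal helix by charged fields of order $\epsilon$. The source in Eq.~\eqref{gauss} then changes only at order $\epsilon^2$, so $\E_{\rm fl}=O(\epsilon^4)$. With $\Omega$ the screened field of the helix, Eq.~\eqref{split} gives
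\begin{equation}\label{second}
\delta\E=\delta\E_B-\int\frac{dz}z\,\Omega\,\delta N+O(\epsilon^4).
\end{equation}
We use Eq.~\eqref{crystal} with $\epsilon_3=1$ and $\epsilon_1=\epsilon_2=\epsilon$. Since $H_k(h;\Omega)=0$, Eq.~\eqref{landau} yields
\begin{equation}\label{res}
\delta\E=\epsilon^2\Big(-\frac{3\sqrt3}4\,C+\frac{11}8[h^4]\Big)+O(\epsilon^4).
\end{equation}

Now let $w$ decrease to $w_c$ along any sequence. The helix has $\E<\E_0$, so Eq.~\eqref{neutral} forces $\int zN\,dz\to0$. Eq.~\eqref{split} then gives $\D(h,h)\le w\int zN\,dz\to0$. Hence $h\to0$ and $\Omega\to w_cz^2$ uniformly.

Along a subsequence, both $k$ and $h/\D(h,h)^{1/2}$ converge. The limiting profile is nonzero by Eq.~\eqref{equi} and solves Eq.~\eqref{eom} at $w_c$, so it is a critical mode. Therefore $C/\D(h,h)^{3/2}$ has a positive limit, while $[h^4]=O(\D(h,h)^2)$. The coefficient in Eq.~\eqref{res} is thus negative for all $w$ sufficiently close to $w_c$. This proves (b).

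\subsection{Instability of the helix at all densities}

At large amplitude Eq.~\eqref{res} is no longer decisive, and we need a different perturbation. We now set $v=0$ and allow any $w>w_c$ and any $\kappa>0$.

The optimal helix has $h_R=0$. Otherwise the pair $(\min\{h_L,\sqrt{w/\kappa k}\},\,0)$ would have smaller $\E_B$ and no larger $|w-\kappa N|$. We write $h=h_L$ and rescale so that $k=1$, which moves the wall to some $z_m$. Then $h>0$ on $(0,z_m]$, and
\begin{equation}\label{ode}
h''-\frac{h'}z=(1-\Omega)h,\qquad\Omega=z^2(w-\kappa h^2),\qquad h(0)=h'(z_m)=0,\qquad\int\frac{dz}z(h^2-h'^2)=0 .
\end{equation}

\emph{The isospin twist.} Let $\theta=-x_3$, $e=(\cos\theta,\sin\theta,0)$ and $\tilde e=(\cos2\theta,\sin2\theta,0)$. For radial profiles with $s(0)=\tau(0)=0$ and $y(0)=1$, take
\begin{equation}\label{twist}
L^3=he,\qquad L^1=\epsilon\Big\{\Big(\frac s2-y\Big)\hat x_1+\frac s2\,\tilde e\Big\},\qquad L^2=-\epsilon\,\tau\sin\theta\,\hat x_3 .
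\end{equation}
The boundary value $-\epsilon\hat x_1t^1$ is flat and has $N[L]=0$. It is removed by a $z$-independent gauge transformation that rotates about $t^1$ through an angle of magnitude $\epsilon x_1$. The result is an admissible periodic configuration: a helix whose isospin direction turns slowly along $x_1$.

One finds
\begin{gather}
B_L^1=\epsilon\big\{(s-\tfrac12h\tau)\tilde e+\tfrac12h\tau\,\hat x_1\big\},\qquad B_L^2=\epsilon\,hy\sin\theta\,\hat x_3,\nonumber\\
\delta\langle|B_L^3|^2\rangle=-\epsilon^2h\tau y+O(\epsilon^4),\qquad\delta N=\epsilon^2(\tfrac12s^2-h\tau y).
\end{gather}
Eq.~\eqref{second} then gives $\delta\E=\frac12\epsilon^2Q+O(\epsilon^4)$, with
\begin{equation}\label{Q}
Q=\int\frac{dz}z\Big\{(s'-y')^2+y'^2+\tau'^2+(s-h\tau)^2+h^2y^2+(\Omega-1)(2h\tau y-s^2)\Big\}.
\end{equation}

We take $y$, $\tau$ and $\phi=s/h$ to be functions of the local amplitude $a=h(z)$, and write a dot for $d/da$. For any $\Phi$ with $\Phi(0)=0$, Eq.~\eqref{ode} implies
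\[
\int\frac{dz}z\,(\Omega-1)\,h\,\Phi(h)=\int\frac{dz}z\,h'^2\,\dot\Phi(h).
\]
The choice $\Phi=2\tau y-a\phi^2$ eliminates $\Omega$ from Eq.~\eqref{Q}. Completing squares, we obtain
\begin{equation}\label{squares}
Q=\int\frac{dz}z\Big\{h'^2\big((a\dot\phi-\dot y)^2+(\dot\tau+y)^2+(\phi-\tau-\dot y)^2\big)+(h^2-h'^2)\big(y^2+(\phi-\tau)^2\big)\Big\}.
\end{equation}
The first three squares vanish if $\tau=-\int_0^ay$, $\phi=\tau+\dot y$ and $\ddot y=y+\dot y/a$. The last equation is solved by modified Bessel functions. With $\ell=h(z_m)$ and $b=K_0(\ell)/I_0(\ell)$, we choose
\begin{equation}
y=a\big(K_1(a)+bI_1(a)\big),\qquad\zeta=K_0(a)-bI_0(a).
\end{equation}
These functions are positive on $(0,\ell)$ and satisfy
\begin{equation}\label{bessel}
\dot y=-a\zeta,\qquad\dot\zeta=-y/a,\qquad y(0)=1,\qquad\zeta(\ell)=0 .
\end{equation}
They have only logarithmic singularities at $a=0$, and the perturbation has finite energy. We show next that $h$ is increasing, so that
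\begin{equation}\label{Qg}
Q=\int_0^\ell g\,\Psi\,da,\qquad g=\frac{h^2-h'^2}{zh'},\qquad\Psi=y^2+a^2\zeta^2,\qquad\int_0^\ell g\,da=0 .
\end{equation}

\emph{The shape of $g$.} We claim that $g$ is negative up to some point and increasing after it. The proof has three steps.

(i) In the variable $u=z^2$, Eq.~\eqref{ode} reads $4h_{uu}=qh$, where $q=(1-\Omega)/u=1/u-w+\kappa h^2$. Wherever $q\ge0$,
\[
q_{uu}=2u^{-3}+2\kappa h_u^2+\tfrac12\kappa qh^2>0 .
\]
If $q\ge0$ and $q_u\ge0$ held at some point, they would hold up to the wall. But $q_u=-u^{-2}$ there. So $q$ decreases wherever it is nonnegative. It starts at $+\infty$, and it must become negative for $h_u$ to vanish at the wall.

There is thus a single point $z_1$ with $\Omega<1$ before it and $\Omega>1$ after it. As a function of $u$, $h$ is convex before $z_1$ and concave after it. In particular, $h'>0$ on $(0,z_m)$.

(ii) On $(0,z_1]$, convexity gives $Y\equiv zh'/h>2$, so $h/z$ increases. Also $uh^2$ is convex, so $\Omega$ is concave in $u$. Since $\Omega$ first reaches $1$ at $z_1$, we have $\Omega'\ge0$ on this interval.

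The function $\xi=h'/h$ obeys $\xi'=-\xi^2+\xi/z+1-\Omega$, and $\xi\sim2/z$ near $z=0$. At a zero of $\xi'$ we would have $\xi''=-\xi/z^2-\Omega'<0$, so $\xi'$ cannot reach zero from below. Hence $\xi$ decreases. It follows that $g=(h/z)(\xi^{-1}-\xi)$ is negative while $\xi>1$ and increasing once $\xi\le1$.

(iii) On $[z_1,z_m)$ we write $g=h/Y-h'/z$. Here $h$ increases and $h'/z$ decreases, so it suffices to show that $Y$ decreases. Define
\[
P=zY'=2Y-Y^2+z^2(1-\Omega),\qquad T=1-2\Omega+\kappa z^2h^2Y .
\]
Differentiation gives
\begin{equation}\label{cone}
zP'=2(1-Y)P+2z^2T,\qquad zT'=4T+4(\Omega-1)+\kappa z^2h^2(2Y+2Y^2+P).
\end{equation}
We have $P(z_1)<0$ because $Y(z_1)>2$. Suppose $P$ had a first zero in $(z_1,z_m)$. There $P'\ge0$, so $T\ge0$ and $T'>0$. Since $\Omega>1$, Eq.~\eqref{cone} would keep both $P$ and $T$ positive up to the wall. This contradicts $Y(z_m)=0$, and the claim follows.

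Now let $\bar g(a)=(\ell-a)^{-1}\int_a^\ell g$. The claim and $\int_0^\ell g=0$ show that $\bar g$ is positive on $(0,\ell)$ and that $\bar g\ge g$. Since $\dot{\bar g}=(\bar g-g)/(\ell-a)$, the function $\bar g$ is nondecreasing.

\emph{The shape of $\Psi$.} By Eq.~\eqref{bessel}, the ratio $\omega=\zeta/y$ obeys $a\dot\omega=a^2\omega^2-1$. If $a\omega$ ever reached $1$ it would keep increasing, contrary to $\omega(\ell)=0$. So $\omega$ decreases from $+\infty$ to $0$. Consequently
\[
\dot\Psi=2a\zeta y\,(\omega-2)
\]
changes sign exactly once, from positive to negative, at a point $a_0$.

Next, $d(y\dot y)/da=\Psi-y\zeta$, and $y\dot y$ vanishes at both ends of $(0,\ell)$. Since $y<1$, Eq.~\eqref{bessel} gives $\zeta<\ln(\ell/a)$. Therefore
\begin{equation}
\int_0^\ell\Psi\,da=\int_0^\ell y\zeta\,da<\int_0^\ell\ln(\ell/a)\,da=\ell .
\end{equation}

\emph{The sign of $Q$.} We integrate Eq.~\eqref{Qg} by parts and use $(\bar g(a)-\bar g(a_0))\dot\Psi\le0$ and $\Psi(0)=1$:
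\begin{equation}
Q=\int_0^\ell(\ell-a)\,\bar g\,\dot\Psi\,da\ \le\ \bar g(a_0)\int_0^\ell(\ell-a)\dot\Psi\,da=\bar g(a_0)\Big(\int_0^\ell\Psi\,da-\ell\Big)<0 .
\end{equation}
An arbitrarily slow isospin twist thus lowers the energy.

To obtain a bounded unstable mode, multiply $L^1$ and $L^2$ in Eq.~\eqref{twist} by $\cos px_1$. The boundary value remains pure gauge, now with a periodic gauge function of order $\epsilon/p$. The coefficient $Q$ becomes $Q/2+O(p)$, which is negative for small $p$. This proves (c).

\subsection{Extensions and open questions}

Restoring the axial singlet does not affect (a). For the crystal, its flux can be taken radial and adds a term of order $\epsilon^4$. Singlet meson fields add one more copy of $H_k$ to Eq.~\eqref{modes}, so Eq.~\eqref{neutral} holds for all flavor-diagonal configurations.

For $v=0$, the two chiralities of the $U(2)_L\times U(2)_R$ theory decouple. Each obeys Eq.~\eqref{ode} with $\kappa$ doubled, so (c) holds as well. The flavor-singlet helix, which is the hard-wall analogue of the solution of \cite{OP}, differs from the $t^3$ helix only in the sign of the $d$-quark field and has the same energy. It is therefore not the ground state at any density.

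The inequality \eqref{key} uses neither the AdS weights nor the radial dependence of $\Omega$. The mechanism behind (a) is thus present in any Yang-Mills-Chern-Simons background with bounded critical modes. Strict positivity of $C$ follows there by choosing the largest critical $k$. We have not treated Dirac-Born-Infeld actions, gravitational backreaction or fluctuations of $|X|$.

Two questions remain open. For $v\ne0$ we have proved the instability of the helix only near threshold. And the crystal \eqref{crystal} is a trial state: it shows that the ground state near $n_c$ is non-Abelian, but it does not determine the optimal lattice, or whether the new phase first appears in bulk or as isolated lumps.

\end{document}
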